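\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\delta_{\rm H}}
\newcommand{\dHO}{\delta_{\rm HO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\allowdisplaybreaks

\title{Optimal stability of the mean width and $\ell$-norm inequalities for origin symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among origin symmetric convex bodies in $\R^n$, the cube is extremal for the mean width and the $\ell$-norm in John position, and the crosspolytope is extremal in L\"owner position. B\"or\"oczky, Fodor and Hug proved Hausdorff stability of these four inequalities, with exponents $1$ and $4n$ and constants $n^{-Cn^2}$. We replace $4n$ by the optimal exponent $n$, and in John position we find both best constants exactly when $n$ is large. Moreover, we determine all four moduli of stability up to absolute factors, in every dimension and for every size of the deficit. For supports of even isotropic measures we obtain linear stability with the optimal dependence on $n$.
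\end{abstract}

\section{Introduction}

Reverse isoperimetric problems become meaningful once the position of a convex body is fixed, and their extremizers tend to be polytopes. An origin symmetric ($o$-symmetric) convex body in $\R^n$, $n\ge2$, is in \emph{John position} if the unit ball $B_2^n$ is its inscribed ellipsoid of largest volume. It is in \emph{L\"owner position} if $B_2^n$ is its circumscribed ellipsoid of smallest volume. Polarity $K\mapsto K^\circ$ exchanges the two positions. Ball \cite{Bal89,Bal91} showed that the cube $B_\infty^n$ has the largest volume in John position, and Barthe \cite{Bar98} that the crosspolytope $B_1^n$ has the smallest volume in L\"owner position.

This paper deals with the corresponding results for the mean width $W$ and the $\ell$-norm. Let $G=(G_1,\dots,G_n)$ be a standard Gaussian vector with law $\gamma_n$, and let $\|\cdot\|_K$ and $h_K$ be the norm and the support function of $K$. Then
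\begin{equation}\label{ell}
\ell(K)=\E\|G\|_K=\int_0^\infty(1-\gamma_n(tK))\,dt,
\end{equation}
and $\ell(K^\circ)=\E h_K(G)=\frac12\ell(B_2^n)W(K)$. We consider the two deficits
\begin{align*}
\eps_\ell(K)&=1-\frac{\ell(K)}{\ell(B_1^n)}=1-\frac{W(K^\circ)}{W(B_\infty^n)},\\
\eps_W(K)&=\frac{W(K)}{W(B_1^n)}-1=\frac{\ell(K^\circ)}{\ell(B_\infty^n)}-1.
\end{align*}

\begin{theo}[Barthe \cite{Bar98,Bar98b}, Schechtman, Schmuckenschl\"ager \cite{ScS95}]\label{known}
If $K$ is $o$-symmetric and in L\"owner position, then $\eps_\ell(K)\ge0$ and $\eps_W(K)\ge0$. Each deficit vanishes only for regular crosspolytopes.
\end{theo}

Let $\dH$ be the Hausdorff distance, and put $\dHO(X,Y)=\min_{\Phi\in O(n)}\dH(X,\Phi Y)$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

B\"or\"oczky, Fodor and Hug \cite{BFH25} strengthened Theorem~\ref{known} to
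\[
\eps_\ell(K)\ge n^{-Cn^2}\delta,\qquad \eps_W(K)\ge n^{-Cn^2}\delta^{4n},
\]
where $\delta$ is either $\dHO(K,B_1^n)$ or $\dHO(K^\circ,B_\infty^n)$; see \cite{BFH21} for the non-symmetric problem. By truncating the cube they saw that the exponents must be at least $1$ and $n$. We close the gap between $n$ and $4n$, beginning with the L\"owner position.

\begin{theo}\label{Lowner}
If $K$ is $o$-symmetric and in L\"owner position, then
\begin{align*}
\ell(K)&\le\big(1-c\,2^{-n}n^{-1/2}\,\dHO(K,B_1^n)\big)\,\ell(B_1^n),\\
W(K)&\ge\big(1+c\,\dHO(K,B_1^n)^n\big)\,W(B_1^n).
\end{align*}
Both exponents are optimal, and so is the order $2^{-n}n^{-1/2}$.
\end{theo}

In John position the best constants can be identified. Put
\begin{align*}
\alpha_n&=\frac{\sqrt2\,\Gamma(\frac{n+1}2)}{\pi^{n/2}\sqrt n\;n!}\sim\frac{\sqrt2}{n}\Big(\frac e{2\pi n}\Big)^{n/2},\\
\beta_n&=2^{1-n}\sqrt{\frac\pi{2n}}\;\E\min_{i\le n}|G_i|\sim\frac{\pi}{2^nn^{3/2}}.
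\end{align*}

\begin{theo}\label{John}
There is an absolute constant $n_0$ such that for $n\ge n_0$, every $o$-symmetric $L\subset\R^n$ in John position satisfies
\begin{align*}
\ell(L)&\ge\ell(B_\infty^n)+\alpha_n\,\dHO(L,B_\infty^n)^n,\\
W(L)&\le\big(1-\beta_n\,\dHO(L,B_\infty^n)\big)\,W(B_\infty^n).
\end{align*}
For all $n\ge2$ the same holds with $c\alpha_n$ and $c\beta_n$. In no dimension can the exponents be lowered, or the constants be taken larger than $\alpha_n$ and $\beta_n$.
\end{theo}

We have not computed $n_0$, and we do not know whether $n_0=2$ is admissible.

A power law does not fully describe how far from the extremizer a body with a given deficit can be. The next theorem answers this question for all values of the parameters. For $\eps\in(0,1]$ let
\[
m=\min\Big\{n,\log\frac e\eps\Big\},\qquad m'=\min\Big\{n,\log\Big(e+\frac1{n\eps}\Big)\Big\},\qquad N=2^nn^2\eps .
\]
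Write $S_k=\sum_{0\le j<k}\binom nj$. If $N\le1$, put $s=N$. Otherwise let $s$ be the largest integer $k\le n$ with $S_k\le N$.

\begin{theo}\label{moduli}
Let $n\ge2$ and $\eps\in(0,1]$. With $K$ ranging over the $o$-symmetric convex bodies in L\"owner position,
\begin{align}
\sup_{\eps_\ell(K)\le\eps}\dHO(K,B_1^n)&\asymp\frac{s}{n\sqrt{m'}},\label{M1}\\
\sup_{\eps_\ell(K)\le\eps}\dHO(K^\circ,B_\infty^n)&\asymp\frac{s}{\sqrt n},\label{M2}\\
\sup_{\eps_W(K)\le\eps}\dHO(K,B_1^n)&\asymp\eps^{1/n}\min\Big\{1,\sqrt{\frac{\log(en/m)}m}\Big\},\label{M3}\\
\sup_{\eps_W(K)\le\eps}\dHO(K^\circ,B_\infty^n)&\asymp\sqrt n\,\eps^{1/n}.\label{M4}
\end{align}
\end{theo}

For instance, \eqref{M2} has the trivial order $\sqrt n$ already at $\eps=(2/3)^n$, while \eqref{M1} tends to zero whenever $n\eps\to0$. In all four cases the supremum is attained, up to an absolute factor, when $K^\circ$ is a cube with two opposite corners cut off.

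The proofs rest on an estimate for contact points. Recall that a measure $\mu$ on $S^{n-1}$ is isotropic if $\int u\otimes u\,d\mu(u)=I_n$. If $\mu$ is also even, then $K=\conv\operatorname{supp}\mu$ is in L\"owner position (see \cite[Lemma 7.1]{BFH25}), and $K\cap S^{n-1}=\operatorname{supp}\mu$.

\begin{theo}\label{iso}
If $K$ is $o$-symmetric and in L\"owner position, then
\[
\dHO\big(K\cap S^{n-1},\{\pm e_1,\dots,\pm e_n\}\big)\lesssim\min\{n\,\eps_\ell(K),\ n\log n\;\eps_W(K)\}.
\]
The linear rate and the orders $n$ and $n\log n$ are optimal, even for convex hulls of supports of even isotropic measures.
\end{theo}

The corresponding bounds in \cite[Theorem 1.5]{BFH25} are $n^{Cn^2}\eps_\ell$ and $n^{Cn}\eps_W^{1/4}$. For isotropic measures that need not be even or centered, the minimizer of the mean width is an orthonormal basis. Paatur \cite{Paa26} proved linear stability for that problem, with a non-explicit constant depending on $n$. Stability results for the Brascamp--Lieb inequality such as \cite{Amm26} control the functions for a given datum, whereas here the datum has to be controlled.

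Section~\ref{secAux} shows how to round a John decomposition to an orthonormal basis. Sections~\ref{secL} and \ref{secBL} bound the rounding error by the two deficits and give the estimate of Theorem~\ref{iso}. This error is so small that the problem reduces to bodies inside the cube, or bodies containing the crosspolytope. These are treated in Sections~\ref{secCube} and \ref{secCross}. All optimality statements are proved in Section~\ref{secOpt}.

\section{Auxiliary statements on John decompositions}\label{secAux}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_*$ for the trace norm, and $\one=(1,\dots,1)$. Let $g$ be a standard normal variable with density $\gamma$, and put $\kappa=\E|g|=\sqrt{2/\pi}$ and $p(t)=\PP(|g|>t)$. We use that $p(t)\le e^{-t^2/2}$, and that $p(t)\asymp\gamma(t)/t$ for $t\ge1$. The vector $\xi=(\sign G_i)_i$ is uniform on $\{-1,1\}^n$ and independent of $(|G_i|)_i$. The unnormalized deficits are
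\begin{align*}
\Delta_\ell(K)&=\ell(B_1^n)-\ell(K)=\kappa n\,\eps_\ell(K),\\
\Delta_W(K)&=\ell(K^\circ)-\ell(B_\infty^n)\asymp\sqrt{\log n}\;\eps_W(K).
\end{align*}

By John's condition \cite{Joh48,Bal92}, an $o$-symmetric $K\subset B_2^n$ is in L\"owner position if and only if
\begin{equation}\label{dec}
\sum_{i=1}^kc_i\,u_i\otimes u_i=I_n
\end{equation}
for some $u_i\in K\cap S^{n-1}$ and $c_i>0$. Whenever $K$ is in L\"owner position we fix such data, and put $Z=\conv\{\pm u_1,\dots,\pm u_k\}$ and $P=Z^\circ$. Then $Z$ is in L\"owner position, $n^{-1/2}B_2^n\subset Z\subset K$, and $\sum c_i=n$.

Let $\rho_{ij}=\ip{u_i}{u_j}$ and $\theta_{ij}=(1-\rho_{ij}^2)^{1/2}$. We have $\sum_jc_j\rho_{ij}^2=1$. The $\theta_{ij}$ obey the triangle inequality, since $\sqrt2\,\theta_{ij}=\|u_i\otimes u_i-u_j\otimes u_j\|_{\rm HS}$. For $t\ge1$ define
\[
q_i=\sum_jc_j\rho_{ij}^2\min\{1,t^2\theta_{ij}^2\}\le1,\qquad Q_t=\sum_ic_iq_i.
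\]
Finally, for $u\in S^{n-1}$ let $\vartheta(u)=\dist(u,\{\pm e_1,\dots,\pm e_n\})$.

The next lemma groups the $u_i$ into clusters and uses that the barycenters of the clusters are orthonormal up to a second order error. The latter observation appears in \cite[Section 3]{Paa26} for sets already known to be close to a basis.

\begin{lemma}\label{round}
Let $t\ge10$ and $Q=Q_t\le1/100$. After an orthogonal transformation of $K$, there is a linear map $T$ with $v_i=Te_i\in Z$ for $i\le n$ such that
\begin{enumerate}
\item[(a)] $\|T-I_n\|_*\le9Q$;
\item[(b)] $\sum_i(1-|v_i|)\le3Q/t^2$;
\item[(c)] the vectors $w_i=v_i/|v_i|$ satisfy $\sum_i\lambda_iw_i\otimes w_i\le I_n$ for some $\lambda_i>0$ with $\sum_i\lambda_i\ge n-7Q$;
\item[(d)] $\dH(K\cap S^{n-1},\{\pm e_1,\dots,\pm e_n\})=\max\{\vartheta(u):u\in K\cap S^{n-1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V_i=\{j:\theta_{ij}<1/t\}$ and $m_i=\sum_{j\in\mathcal V_i}c_j$. Then
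\[
1-q_i\le\sum_{j\in\mathcal V_i}c_j\rho_{ij}^2\le1,\qquad\sum_{j\in\mathcal V_i}c_j\theta_{ij}^2\le\frac{q_i}{0.99\,t^2},
\]
so $|m_i-1|\le q_i$. Call $i$ good if $q_i\le1/4$. Good indices $i,j$ cannot satisfy $2/t\le\theta_{ij}<4/t$. Indeed, we would have $1/t<\theta_{il}<1/2$ for all $l\in\mathcal V_j$, and hence $q_i\ge\frac34m_j\ge\frac9{16}$. Therefore $\theta_{ij}<2/t$ is an equivalence relation on the good indices.

Let $\mathcal I$ contain one index with minimal $q_i$ from each class. The sets $\mathcal V_i$, $i\in\mathcal I$, are disjoint, and $q_j\ge q_i$ for $j\in\mathcal V_i$. Thus $\sum_{\mathcal I}q_i\le\frac43Q$. An index $j$ outside these sets is either not good, or satisfies $1/t\le\theta_{ij}<2/t$ for some $i\in\mathcal I$. The total weight of such indices is at most $4Q+\sum_{\mathcal I}q_i/0.96\le6Q$. It follows that $\big||\mathcal I|-n\big|\le8Q<1$, so we may take $\mathcal I=\{1,\dots,n\}$.

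Put $v_i=m_i^{-1}\sum_{j\in\mathcal V_i}c_j\sign(\rho_{ij})u_j\in Z$. Then
\[
|v_i|\ge\ip{v_i}{u_i}\ge1-m_i^{-1}\sum_{j\in\mathcal V_i}c_j\theta_{ij}^2\ge1-2q_i/t^2,
\]
which gives (b). By Jensen's inequality, $R=I_n-\sum_{i\le n}m_iv_i\otimes v_i$ is positive semidefinite, and
\[
\tr R\le6Q+\sum_{i\le n} m_i(1-|v_i|^2)\le7Q.
\]
This is (c) with $\lambda_i=m_i|v_i|^2$.

The $n$ vectors $\sqrt{m_i}\,(I_n-R)^{-1/2}v_i$ decompose the identity. So they are orthonormal, and we may assume that they are $e_1,\dots,e_n$. Then $T=(I_n-R)^{1/2}\diag(m_i^{-1/2})$, whence $\|T-I_n\|_*\le\sum_{\mathcal I}q_i+\tr R\le9Q$.

Finally, $\ip{v_i}{e_i}>0.9$, so $|\ip{u_j}{e_i}|>0.9$ for some $j$. For this $j$, one of $\pm u_j$ is at distance $\vartheta(u_j)$ from $e_i$. This proves (d).
\end{proof}

\begin{lemma}\label{unit}
If $u\in S^{n-1}$, then $\E(|\ip\xi u|-1)_+\gtrsim\vartheta(u)$ and $\dist(u,B_1^n)\ge\vartheta(u)/4$.
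\end{lemma}

\begin{proof}
We may write $u=ae_1+u'$ with $a=\|u\|_\infty$ and $u'\perp e_1$. Then $\theta=|u'|\ge\vartheta(u)/\sqrt2$.

The variable $Y=\ip\xi u^2-1$ has mean zero and $\E Y^2=2(1-\|u\|_4^4)\ge2\theta^2$. Bonami's inequality \cite{Bon70} for polynomials of degree two states that $\|Y\|_4\le3\|Y\|_2$. By H\"older's inequality, $\E Y_+=\frac12\|Y\|_1\ge\|Y\|_2/18$. The Paley--Zygmund inequality now gives $\PP(Y\ge\theta/36)\ge c$, and the first claim follows.

For the second, let $b=\|u'\|_\infty\le\min\{a,\theta\}$ and $y=be_1+u'$. Then $|y|\le\sqrt2\,\theta$ and $\ip yu-h_{B_1^n}(y)=\theta^2\big(1-\frac b{1+a}\big)\ge\theta^2/2$.
\end{proof}

\section{The $\ell$-norm in L\"owner position}\label{secL}

We start with a quantitative form of Barthe's argument in \cite{Bar98b}.

\begin{prop}\label{reduce}
Let $K$ be in L\"owner position, and let $\Delta=\Delta_\ell(K)$ be smaller than a suitable absolute constant. Then $Q_{10}\lesssim\Delta$. The map $T$ of Lemma~\ref{round} (with $t=10$) and the body $K'=T^{-1}K$ satisfy
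\[
\|T-I_n\|_*\lesssim\Delta,\qquad B_1^n\subset K'\subset2B_2^n,\qquad\Delta_\ell(K')\lesssim\Delta .
\]
\end{prop}

\begin{proof}
Let $y\in K^\circ$ be the gradient of $\|\cdot\|_K$ at $G$. It exists almost surely, and $\ip yG=\|G\|_K$. Put $g_i=\ip G{u_i}$ and $\zeta_i=\sign g_i-\ip y{u_i}$. Then $|\zeta_i|\le2$ and $\zeta_ig_i\ge0$. By \eqref{dec}, the numbers $d_i=\E\zeta_ig_i$ satisfy $\sum c_id_i=\Delta$. We claim that
\begin{equation}\label{test}
|\E\zeta_ih|\lesssim(d_i\,\E h^2)^{1/2}
\end{equation}
for every polynomial $h$ in $G$ of degree at most three.

Expand $h=\sum_{l\le3}a_lH_l(g_i)$ in Hermite polynomials, where the $a_l$ depend only on the component of $G$ orthogonal to $u_i$. Then $M=\max_{|r|\le1}|\sum a_lH_l(r)|$ is independent of $g_i$, and $\E M^2\lesssim\E h^2$. For $\lambda>0$ we separate the cases $|g_i|\ge\lambda|h|$, $|g_i|<\min\{1,\lambda|h|\}$ and $1\le|g_i|<\lambda|h|$. This gives
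\[
\E|\zeta_ih|\le\frac{d_i}\lambda+2\E\big[M1_{\{|g_i|<\lambda M\}}\big]+2\lambda\E h^2\le\frac{d_i}\lambda+C\lambda\E h^2.
\]
Optimizing over $\lambda$ proves \eqref{test}.

With $H_3(r)=r^3-3r$, put $h_i=H_3(g_i)-\sum_jc_j\rho_{ij}H_3(g_j)$, so that $\sum c_ih_iu_i=0$. We have $\E H_3(g_i)H_3(g_j)=6\rho_{ij}^3$ and $\E\sign(g_i)H_3(g_j)=-\kappa\rho_{ij}^3$. Since $Q_1=n-\sum_{i,j}c_ic_j\rho_{ij}^4$, it follows that
\begin{align*}
\sum c_i\E\zeta_ih_i&=\sum c_i\E\sign(g_i)h_i=-\kappa Q_1,\\
\sum c_i\E h_i^2&=\sum c_i\E H_3(g_i)h_i=6Q_1.
\end{align*}
By \eqref{test} and the Cauchy--Schwarz inequality, $Q_1\lesssim\sqrt{\Delta Q_1}$. Hence $Q_{10}\le100Q_1\lesssim\Delta$, and Lemma~\ref{round} yields all assertions except the last.

Let $A=\E[Gy^\top]$, so that $\E[\zeta_iG]=(\kappa I_n-A)u_i$. Applying \eqref{test} to linear $h$ gives $|(\kappa I_n-A)u_i|^2\lesssim d_i$. Thus $\|\kappa I_n-A\|_{\rm HS}^2\lesssim\Delta$, and $A$ has operator norm at most $1$. Therefore
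\[
\ell(K')=\E\|TG\|_K\ge\E\ip y{TG}=\ell(K)+\tr\big((T-I_n)A\big)\ge\ell(K)-C\Delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{gain}
Let $K\supset B_1^n$ be $o$-symmetric, let $z\in K$ with $0<|z|\le2$, and put $Y=(\ip\xi z-1)_+$. Then
\[
\Delta_\ell(K)\ge\frac{\E Y}{2\|z\|_1},\qquad\Delta_\ell(K)\ge\frac{\E Y^2}{16},
\]
and $\vartheta(u)\lesssim\Delta_\ell(K)+|z-u|$ for every $u\in S^{n-1}$.
\end{lemma}

\begin{proof}
The variable $F=\|G\|_1-\|G\|_K$ is non-negative and has mean $\Delta_\ell(K)$. For $r\ge0$ we have $\|G\|_K\le\|G-rz\|_1+r$, and hence
\[
F\ge rY-2\sum_i(r|z_i|-|G_i|)_+ .
\]
For the first bound take $r=\min_i|G_i|/|z_i|$. It is independent of $Y$, and $\PP(r<a)\le a\|z\|_1$ gives $\E r\ge1/(2\|z\|_1)$. For the second take $r=Y/8$, and use $2\E(a-|g|)_+\le a^2$.

For the third, we may assume that $\vartheta=\vartheta(u)=|u-e_1|$, and that $|z-u|\le c\vartheta$ with $c$ small. Then $\E Y\gtrsim\vartheta$ by Lemma~\ref{unit}, and $\sum_{i\ge2}z_i^2\le4\vartheta^2$. For a constant $r\le1$, integration over the event $|G_1|>2$ gives $\E F\ge p(2)(r\E Y-4r^2\vartheta^2)$. This is at least $c\vartheta$ for a small absolute $r$.
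\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{iso}]
We may assume that $\Delta=\kappa n\eps_\ell(K)$ is small. For $u\in K\cap S^{n-1}$, apply Lemma~\ref{gain} to the body $K'$ of Proposition~\ref{reduce} and to $z=T^{-1}u$. This gives $\vartheta(u)\lesssim\Delta$, and Lemma~\ref{round}(d) completes the proof.
\end{proof}

\section{The $\ell$-norm in John position and the Brascamp--Lieb inequality}\label{secBL}

The geometric Brascamp--Lieb inequality \cite{BrL76,Bal89} states that under \eqref{dec}, measurable functions $f_i\ge0$ satisfy
\begin{equation}\label{BL}
\E\prod_if_i(\ip G{u_i})^{c_i}\le\prod_i(\E f_i(g))^{c_i}.
\end{equation}
It remains true if only $\sum c_iu_i\otimes u_i\le I_n$: complete the decomposition and assign the function $1$ to the new vectors. In particular, $\gamma_n(tK^\circ)\le\gamma_n(tP)\le(1-p(t))^n$ for $t>0$.

As in \cite{BFH25}, we refine Barthe's transport proof \cite{Bar98} of \eqref{BL} for truncated Gaussians. The stability versions of the Ball--Barthe determinant inequality from \cite{BoH17,BFH21} are replaced by one that does not depend on the dimension.

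\begin{lemma}\label{det}
If $a_1,\dots,a_k>0$ and $A=\sum c_ia_iu_i\otimes u_i$, then
\[
\log\det A-\sum_ic_i\log a_i\gtrsim\sum_{i,j}c_ic_j\rho_{ij}^2\min\Big\{1,\log^2\frac{a_i}{a_j}\Big\}.
\]
\end{lemma}

\begin{proof}
The $k\times n$ matrix $U$ with rows $\sqrt{c_i}\,u_i^\top$ is an isometry. For $r>0$, write $D=\diag((a_i+r)^{-1})$ in block form with respect to the range of $U$ and its orthogonal complement. Since $U^\top D^{-1}U=A+rI_n$, the Schur complement formula gives $(A+rI_n)^{-1}=D_{11}-D_{12}D_{22}^{-1}D_{21}$. The eigenvalues of $D_{22}^{-1}$ are at least $r$, and $\|D_{21}\|_{\rm HS}^2=\tr(U^\top D^2U)-\tr\big((U^\top DU)^2\big)$. Hence
\[
\sum_i\frac{c_i}{a_i+r}-\tr(A+rI_n)^{-1}\ge\frac r2\sum_{i,j}c_ic_j\rho_{ij}^2\Big(\frac1{a_i+r}-\frac1{a_j+r}\Big)^2 .
\]
The integral of the left side over $r>0$ is $\log\det A-\sum c_i\log a_i$. On the right, for a pair with $a_i\le a_j$, the range $a_i\le r\le2a_i$ contributes at least an absolute multiple of $c_ic_j\rho_{ij}^2(1-a_i/a_j)^2$.
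\end{proof}

\begin{prop}\label{QBL}
Let $t\ge10$ and $p=p(t)$. If $\gamma_n(tP)\ge1/2$, then
\[
p\,Q_t\lesssim\mathcal D:=\log\frac{(1-p)^n}{\gamma_n(tP)}.
\]
\end{prop}

\begin{proof}
Let $X$ have the law of $G$ conditioned on $tP$, and put $X_i=\ip X{u_i}$ and $g_i=\ip G{u_i}$. Let $\varphi:(-t,t)\to\R$ be the odd increasing bijection with $\gamma(\varphi)\varphi'=\gamma/(1-p)$, and let $\psi=\log\varphi'$.

On the interior of $tP$, the map $\Theta(x)=\sum c_i\varphi(\ip x{u_i})u_i$ has a positive definite differential, so it is injective. Also $|\Theta(x)|^2\le\sum c_i\varphi(\ip x{u_i})^2$ by \eqref{dec}. If $\Lambda(x)$ denotes the left side in Lemma~\ref{det} for $a_i=\varphi'(\ip x{u_i})$, then
\[
1\ge(2\pi)^{-n/2}\int_{tP}e^{-|\Theta|^2/2}\det d\Theta\;dx\ge\frac{\gamma_n(tP)}{(1-p)^n}\,\E e^{\Lambda(X)}.
\]
Jensen's inequality and Lemma~\ref{det} yield
\begin{equation}\label{Dlow}
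\mathcal D\gtrsim\sum_{i,j}c_ic_j\rho_{ij}^2\,\E\min\{1,(\psi(X_i)-\psi(X_j))^2\}.
\end{equation}

The function $\psi(r)=\frac12(\varphi(r)^2-r^2)-\log(1-p)$ is even. For $r\ge0$ we have $\varphi(r)\ge r$, and so
\[
\psi'(r)=\varphi(r)\varphi'(r)-r\ge r\psi(r)\ge r^2(\varphi(r)-r)\ge0.
\]
If $t-2/t\le r<t$, then $2\gamma(r)(\varphi(r)-r)\ge\PP(r<|g|\le\varphi(r))\ge p/2$ and $\gamma(r)\asymp tp$. Thus $\psi'(r)\gtrsim t$ in this range. With $J=\{r:t-1/t\le|r|<t\}$ we conclude that
\begin{equation}\label{psi}
|\psi(r)-\psi(r')|\gtrsim\min\big\{1,t\,\big||r|-|r'|\big|\big\}\qquad\text{for }r\in J,\ |r'|<t.
\end{equation}

Let $b=\PP(g\in J)\asymp p$. Call $i$ exceptional if $\PP(X_i\in J)<b/2$, and let $w$ be the sum of the $c_i$ over these indices. We apply \eqref{BL} with $f_i=1_{[-t,t]}\exp(-\frac121_J)$ for exceptional $i$, and $f_i=1_{[-t,t]}$ otherwise. Using Jensen's inequality on the left and $1-e^{-1/2}>3/8$ on the right, we get
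\[
\gamma_n(tP)\,e^{-bw/4}\le(1-p)^ne^{-3bw/8}.
\]
So $bw\le8\mathcal D$, and the exceptional indices contribute at most $8\mathcal D/b$ to $Q_t=\sum c_iq_i$.

If $i$ is not exceptional, then $\PP(G\in tP,\,g_i\in J)\ge b/4$. Given $g_i$, the variable $g_j$ is normal with variance $\theta_{ij}^2$. So the event $\big||g_j|-|g_i|\big|<\theta_{ij}/16$ has conditional probability below $1/8$. Hence, with probability at least $b/8$, both $X_i\in J$ and $\big||X_j|-|X_i|\big|\ge\theta_{ij}/16$. By \eqref{Dlow} and \eqref{psi}, these indices contribute at most $C\mathcal D/b$ to $Q_t$.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem~\ref{iso}]
Define $t_0$ by $p(t_0)=a/n$. The absolute constant $a\in(0,1/4)$ is chosen so small that $t_0\ge10$ and
\begin{equation}\label{achoice}
n\,p(t-2/t)+2t^4p(t/5)\le1/5\qquad\text{for all }t\ge t_0.
\end{equation}
We may assume that $d=n\log n\;\eps_W(K)$ is small. By \eqref{ell}, $\Delta_W(K)$ is the integral of the non-negative function $(1-p(t))^n-\gamma_n(tK^\circ)$. So for some $t\in[t_0,t_0+1/t_0]$ and $p=p(t)\asymp1/n$,
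\begin{equation}\label{level}
(1-p)^n-\gamma_n(tK^\circ)\le t_0\Delta_W(K)\lesssim pd.
\end{equation}
As $K^\circ\subset P$, Proposition~\ref{QBL} gives $Q_t\lesssim d$, and Lemma~\ref{round} applies.

Let $\mathcal E$ be the event that $|\ip G{w_i}|\le t$ for all $i\le n$. By \eqref{BL} and Lemma~\ref{round}(c), $\PP(\mathcal E)\le(1-p)^n+Cpd$. Fix $u\in K\cap S^{n-1}$. If $G\in tK^\circ$, then $|\ip Gu|\le t$ and $|\ip G{w_i}|\le t/|v_i|$. Therefore
\[
\gamma_n(tK^\circ)\le\PP(\mathcal E)-\PP(\mathcal E,\ip Gu>t)+2t\gamma(t)\sum_i\big(|v_i|^{-1}-1\big).
\]
The last term is at most $Cpd$ by Lemma~\ref{round}(b). With \eqref{level} we obtain
\begin{equation}\label{up}
\PP(\mathcal E,\ip Gu>t)\lesssim pd.
\end{equation}

Let $\rho_i=\ip u{w_i}$, numbered so that $|\rho_1|$ is largest, and let $\theta=(1-\rho_1^2)^{1/2}$. Lemma~\ref{round}(a),(b) give $\sum\rho_i^2\le1.2$, so $|\rho_i|<0.78$ for $i\ge2$. Condition on $\ip Gu=r$, where $t<r\le t+\theta/t$. Then $\ip G{w_i}$ is normal with mean $\rho_ir$ and variance $1-\rho_i^2$. The conditional probability that $|\ip G{w_i}|>t$ is at most
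\begin{itemize}
\item $\PP(g>-1/t)+p\le0.55$ for $i=1$;
\item $p(t-2/t)$ if $|\rho_i|\le t^{-2}$;
\item $p(t/5)$ for the remaining indices, of which there are at most $2t^4$.
\end{itemize}
By \eqref{achoice}, $\mathcal E$ has conditional probability at least $1/4$. Thus the left side of \eqref{up} is at least $cp\theta$, and $\theta\lesssim d$. Since $|w_i-e_i|\lesssim d$, we get $\vartheta(u)\lesssim d$, and Lemma~\ref{round}(d) finishes the proof.
\end{proof}

Both $Z$ and $B_1^n$ contain $n^{-1/2}B_2^n$. So Theorem~\ref{iso}, applied to $Z$, shows that after an orthogonal transformation
\begin{equation}\label{sandwich}
\frac1{1+\eta}B_1^n\subset Z\subset(1+\eta)B_1^n,\qquad0\le\eta\lesssim n^2\min\{\eps_\ell(Z),\eps_W(Z)\}.
\end{equation}

\section{Stability around the cube}\label{secCube}

For $o$-symmetric convex bodies $L\subset M$, formula \eqref{ell} gives (compare \cite[Lemma 2.6]{BFH25})
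\begin{equation}\label{elldiff}
\ell(L)-\ell(M)=\omega_n\int_{M\setminus L}\frac{dx}{|x|^{n+1}},\qquad\omega_n=\frac{\Gamma(\frac{n+1}2)}{\sqrt2\,\pi^{n/2}}=\frac{\sqrt n\,n!}2\,\alpha_n .
\end{equation}

\begin{lemma}\label{cap}
Let $M$ be an $o$-symmetric convex body and $\delta=\max_{x\in B_\infty^n}\dist(x,M)$.
\begin{enumerate}
\item[(a)] We have $\omega_n\int_{B_\infty^n\setminus M}|x|^{-n-1}dx\ge\alpha_n'\delta^n$, where $\alpha_n'=\alpha_n$ for large $n$, and $\alpha_n'=c\alpha_n$ for the remaining $n$.
\item[(b)] If $M\subset B_\infty^n$, then there is a union $\Omega$ of two opposite orthants with
\[
\E\big[(\|G\|_1-h_M(G))1_\Omega(G)\big]\ge\kappa n\beta_n\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta>0$. There is a unit vector $a$ with $h_M(a)\le\|a\|_1-\delta$, and we may assume that all $a_i\ge0$. In particular, $\sigma=\delta/\sqrt n<1$.

(a) The cap $\mathcal C=\{x\in B_\infty^n:\ip a{\one-x}<\delta\}$ and its reflection $-\mathcal C$ are disjoint from $M$ and from each other. Since $|x|\le\sqrt n$ on the cube, the claim with $\alpha_n$ follows from
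\begin{equation}\label{capint}
\int_{\mathcal C}\Big(\frac{|x|^2}n\Big)^{-n/2}dx\ge\frac{(\sigma n)^n}{n!}.
\end{equation}

First let $\sigma\le1/3$. The numbers $b_i=\exp((na_i^2-1)/2)$ satisfy $b_i\ge\sqrt n\,a_i$, $b_i\ge e^{-1/2}$ and $\prod b_i=1$. So the simplex $\Sigma=\{y\in(0,\infty)^n:\sum b_iy_i<\sigma n\}$ has volume $(\sigma n)^n/n!$. The map given by $x_i=1-\tau_i$, with $\tau_i=2\tanh(y_i/2)\le y_i$, embeds $\Sigma$ in $\mathcal C$. Its Jacobian has absolute value $\prod\cosh^{-2}(y_i/2)\ge e^{-|y|^2/4}$. Moreover, $(|x|^2/n)^{-n/2}\ge\exp\sum\frac12(1-x_i^2)$, and $y_i-\tau_i\le y_i^3/12$ gives
\[
\frac{1-x_i^2}2=y_i-\frac{y_i^2}2-(y_i-\tau_i)\Big(1-\frac{y_i+\tau_i}2\Big)\ge y_i-\frac{y_i^2}2-\frac{y_i^2}{24}.
\]
Thus the left side of \eqref{capint} is at least $\int_\Sigma\exp\sum(y_i-\frac45y_i^2)\,dy$. For $y$ uniform in $\Sigma$,
\[
\frac{\E y_i^2}{\E y_i}=\frac{2\sigma n}{(n+2)b_i}\le\frac{2\sqrt e}3<\frac54,
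\]
and Jensen's inequality proves \eqref{capint}.

Now let $\sigma>1/3$, and let $x$ be uniform in $[1-2\sigma,1]^n$. Then $\ip a{\one-x}$ is symmetric about $\sigma\|a\|_1\le\delta$, so $\PP(x\in\mathcal C)\ge1/2$. For bounded $n$, this already gives \eqref{capint} up to an absolute factor. Further, $\E x_i^2=(1-\sigma)^2+\sigma^2/3\le13/27$. For large $n$, Chebyshev's inequality therefore gives $\PP(x\in\mathcal C,\,|x|^2\le n/2)\ge1/4$. As $2\sqrt2>e$, the left side of \eqref{capint} is then at least $\frac14(2\sqrt2\,\sigma)^n\ge(e\sigma)^n\ge(\sigma n)^n/n!$.

(b) For $x$ in the positive orthant and $y\in M$,
\[
\|x\|_1-\ip xy=\sum x_i(1-y_i)\ge\delta\min_{a_i>0}x_i/a_i.
\]
The function $v\mapsto p(\sqrt v)=\int_0^\infty(2\pi(v+w))^{-1/2}e^{-(v+w)/2}dw$ is log-convex, being an integral of log-convex functions. Hence
\[
\PP\Big(\min_{a_i>0}|G_i|/a_i>r\Big)=\prod_ip(ra_i)\ge p(r/\sqrt n)^n .
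\]
So the positive and the negative orthant together contribute at least $2^{1-n}\delta\sqrt n\,\E\min_i|G_i|=\kappa n\beta_n\delta$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{John}]
Let $K=L^\circ$ be placed as in \eqref{sandwich}, so that $L\subset P$ and $(1+\eta)^{-1}B_\infty^n\subset P\subset(1+\eta)B_\infty^n$. Put $\delta=\dH(L,B_\infty^n)\le\sqrt n$. Both bodies $M_\pm=(1+\eta)^{\pm1}L$ satisfy
\[
\max_{x\in B_\infty^n}\dist(x,M_\pm)\ge\delta-\eta\sqrt n.
\]
Indeed, if $\delta>\eta\sqrt n$, then $\delta=\max_{x\in B_\infty^n}\dist(x,L)$, and $M_\pm\subset L+\eta\sqrt nB_2^n$.

By \eqref{elldiff}, scaling, and Lemma~\ref{cap}(a),
\begin{align*}
\Delta_W(K)-\Delta_W(Z)=\ell(L)-\ell(P)&\ge\omega_n\int_{B_\infty^n\setminus M_+}\frac{dx}{|x|^{n+1}}\\
&\ge\alpha_n'(\delta-\eta\sqrt n)_+^n\ge\alpha_n'\delta^n-n^{1+n/2}\alpha_n\eta .
\end{align*}
By \eqref{sandwich}, the error term is at most $Cn^2(e/2\pi)^{n/2}\Delta_W(Z)$. For large $n$ this is at most $\Delta_W(Z)$, and then $\Delta_W(K)\ge\alpha_n\delta^n$. For every $n$ it is at most $C\Delta_W(K)$, and so $\Delta_W(K)\ge c\alpha_n\delta^n$.

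Next, $M_-\subset B_\infty^n$, and the non-negative function $h_P-h_L$ is at least $\|\cdot\|_1-h_{M_-}-2\eta\|\cdot\|_1$. We integrate it over the set $\Omega$ of Lemma~\ref{cap}(b) and divide by $\kappa n$:
\[
\eps_\ell(K)-\eps_\ell(Z)\ge\beta_n(\delta-\eta\sqrt n)-2^{2-n}\eta\ge\beta_n\delta-Cn^22^{-n}\eps_\ell(Z).
\]
As before, $\eps_\ell(K)\ge\beta_n\delta$ for large $n$, and $\eps_\ell(K)\ge c\beta_n\delta$ for all $n$.
\end{proof}

\section{Stability around the crosspolytope}\label{secCross}

Part (c) of the next lemma rests on a lower tail bound for Rademacher sums, in the spirit of Montgomery-Smith \cite{MS90}.

\begin{lemma}\label{bump}
Let $B_1^n\subset K\subset2B_2^n$ be $o$-symmetric with $d=\dH(K,B_1^n)>0$. Put $\sigma=1-1/\max_{z\in K}\|z\|_1$, so that $(1-\sigma)B_\infty^n\subset K^\circ\subset B_\infty^n$. Then
\begin{enumerate}
\item[(a)] $\sum_j\binom nj(n\sigma-2j)_+\lesssim2^nn\,\Delta_\ell(K)$;
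\item[(b)] $d\lesssim\sigma/\sqrt n+2^{n/2}\sqrt n\,\Delta_\ell(K)$ if $\sigma\le1/2$;
\item[(c)] $\Delta_\ell(K)\gtrsim e^{-5/d^2}$;
\item[(d)] $\Delta_W(K)\ge(c\sqrt n\,d)^n$ if $d\le n^{-1/2}$, and $\Delta_W(K)\ge\exp(-Cd^{-2}\log(end^2))$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We use $Y$ from Lemma~\ref{gain}. In each part we may assume that the chosen point $z$ has non-negative coordinates.

(a) Let $z\in K$ maximize $\|z\|_1$. Given that $\xi$ has $j$ negative entries, the mean of $(\ip\xi z-1)/\|z\|_1$ is $\sigma-2j/n$. Now apply Jensen's inequality and Lemma~\ref{gain}.

For the other parts, let $z\in K$ satisfy $\dist(z,B_1^n)=d$. Choose $\tau>0$ with $\sum(z_i-\tau)_+=1$, and put $w_i=\min\{z_i,\tau\}$. Since $\ip w{z-w}=\tau=\|w\|_\infty$, the point of $B_1^n$ nearest to $z$ is $z-w$. Hence
\[
|w|=d,\qquad\ip wz=\tau+d^2,\qquad d/\sqrt n\le\tau\le d\le2.
\]

(b) Let $j\ge1$ be the number of coordinates of $z$ that exceed $\tau$. Their sum is $1+j\tau$. If $j\ge n/2$, then $\sqrt n\,d/2\le j\tau\le\|z\|_1-1\le2\sigma$. Otherwise, conditioning on the corresponding $j$ signs being positive gives $\E Y\ge2^{-j}j\tau\ge2^{-n/2}d/\sqrt n$. As $\|z\|_1\le2$, Lemma~\ref{gain} yields the claim.

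(c) Let $\lambda=\min\{1/\tau,2/d^2\}$ and $f=\prod(1+\lambda w_i\xi_i)\ge0$. Then $\E f^2\le e^{4/d^2}$ and
\[
\E fY\ge\lambda(\tau+d^2)-1\ge\min\{d,1\}\ge d/2.
\]
So $\E Y^2\ge\frac14d^2e^{-4/d^2}\ge\frac14e^{-5/d^2}$, and Lemma~\ref{gain} applies again.

(d) The function $F(x)=\ip xz-\|x\|_\infty$ is superadditive, and $\Delta_W(K)\ge\E F(G)_+$. The unit vector $y=w/d$ satisfies $F(y)=d$. For $r>0$ let
\[
A=\{x:\|x\|_\infty<r,\ |\ip xz|\le3r\}.
\]
Given $\|G\|_\infty<r$, the variance of $\ip Gz$ is at most $4r^2$. So $\gamma_n(A)\ge\frac12(1-p(r))^n$. If $R\ge5r/d$, then $F\ge Rd-4r\ge r$ on $Ry+A$. By the symmetry of $A$,
\[
\gamma_n(Ry+A)\ge e^{-R^2/2}\gamma_n(A)\ge\tfrac12e^{-R^2/2}(1-p(r))^n.
\]

If $d>n^{-1/2}$, take $r^2=2\log(end^2)$ and $R=5r/d$, and note that $(1-p(r))^n\ge e^{-1/d^2}$.

If $d\le n^{-1/2}$, take $r=\sqrt n\,d$ and $R=(5+2rl)\sqrt n$ for all integers $0\le l\le1/r$. There are at least $1/r$ such sets $Ry+A$, and they are disjoint because $\|y\|_\infty\ge n^{-1/2}$. Summing over them gives $\Delta_W(K)\ge\frac12e^{-25n}(1-p(r))^n\ge(cr)^n$.
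\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{moduli}]
We always have $\dHO(K,B_1^n)\le1$ and $\dHO(K^\circ,B_\infty^n)\le\sqrt n$. From $S_{k+1}\le(en/k)^k$ we see that
\begin{equation}\label{slarge}
N\ge2^{n/3}\quad\text{implies}\quad s\gtrsim n.
\end{equation}

Let $\eps_\ell(K)\le\eps$. If $n\eps\ge c$, then $s\gtrsim n$ and $m'\lesssim1$, and there is nothing to prove. Otherwise take $K'$ from Proposition~\ref{reduce}, and let $d$ and $\sigma$ refer to $K'$. Then $\Delta_\ell(K')\lesssim n\eps=2^{-n}N/n$, and
\[
\dH(K,B_1^n)\lesssim d+n\eps,\qquad\dH(K^\circ,B_\infty^n)\lesssim\sqrt n\,(\sigma+n\eps).
\]
It remains to show that $\sigma\lesssim s/n$ and $d+n\eps\lesssim s/(n\sqrt{m'})$.

Lemma~\ref{bump}(a) gives $\sum_j\binom nj(n\sigma-2j)_+\lesssim N$. If $N\le1$, the term $j=0$ yields $n\sigma\lesssim s$. If $N>1$ and $s<n$, the terms $j\le s$ and $S_{s+1}>N$ yield $n\sigma\le2s+C$. The case $s=n$ is trivial. Hence $\sigma\lesssim s/n$.

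Suppose that $s\le cn$ with $c$ small. Then $\sigma\le1/2$, and $N\le2^{n/3}s$ by \eqref{slarge}. Lemma~\ref{bump}(b) gives
\[
d+n\eps\lesssim sn^{-3/2}+2^{-n/2}N\lesssim sn^{-3/2}\le s/(n\sqrt{m'}).
\]
If $s>cn$, then Lemma~\ref{bump}(c) gives $d+n\eps\lesssim1/\sqrt{m'}\lesssim s/(n\sqrt{m'})$. This proves the upper bounds in \eqref{M1} and \eqref{M2}.

Now let $\eps_W(K)\le\eps$. The upper bound in \eqref{M4} follows from Theorem~\ref{John}, since $\alpha_n^{1/n}\asymp n^{-1/2}$. If $\eps\ge cn^{-6}$, then $m\lesssim\log n$, and the right side of \eqref{M3} is of order $1$. Otherwise let $K'=(1+\eta)K$, with $\eta\lesssim n^2\eps\lesssim\eps^{1/n}/\sqrt n$ from \eqref{sandwich}. Then $B_1^n\subset K'\subset2B_2^n$ and $\Delta_W(K')\lesssim n^3\eps\lesssim\sqrt\eps$. The right side of \eqref{M3} is at least $\eps^{1/n}/\sqrt n$, so it suffices to bound $d=\dH(K',B_1^n)$.

If $d\le n^{-1/2}$, Lemma~\ref{bump}(d) gives $d\lesssim\eps^{1/n}/\sqrt n$. Otherwise $x=nd^2\in[1,4n]$, and the lemma gives
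\[
\log(e/\eps)\lesssim n\log(ex)/x\le n.
\]
Hence $\eps^{1/n}\gtrsim1$ and $x\lesssim\frac nm\log\frac{en}m$. Together with $d\le2$, this is the upper bound in \eqref{M3}.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{Lowner}]
Let $\delta=\dHO(K,B_1^n)$. We may assume that the deficit in question lies in $(0,1]$.

Take $\eps=\eps_\ell(K)$, and note that $s\le N$. If $N\le2^{n/3}$, then $m'\gtrsim n$, and \eqref{M1} gives $\delta\lesssim Nn^{-3/2}=2^n\sqrt n\,\eps$. If $N>2^{n/3}$, the same bound follows from $\delta\le1$.

Take $\eps=\eps_W(K)$. By \eqref{M3}, $\delta^n\le C^n\eps$, which settles bounded $n$. Also, there is an absolute $C'$ such that $m\ge C'\log n$ implies $\delta\le\eps^{1/n}$. If $n$ is large and $m<C'\log n$, then $\eps\ge n^{-C'}\ge e^{-\sqrt n}\ge\delta^n$. The last step uses $\delta\le1-n^{-1/2}$, which holds because both bodies lie between $n^{-1/2}B_2^n$ and $B_2^n$.
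\end{proof}

\section{Proof of the optimality statements}\label{secOpt}

To bound $\dHO$ from below uniformly in $n$, we need to know that rotations gain at most a constant factor.

\begin{lemma}\label{rot}
\begin{enumerate}
\item[(a)] If $K\supset B_1^n$, then $\dH(K,B_1^n)\lesssim\dHO(K,B_1^n)$.
\item[(b)] Let $\Phi\in O(n)$ satisfy $\Phi B_\infty^n\subset B_\infty^n+\delta B_2^n$. After $\Phi$ is multiplied on the right by a symmetry of the cube, $\|\Phi^\top y-y\|_1\lesssim\delta|y|$ for all $y$. Consequently, $\dH(L,B_\infty^n)\lesssim\dHO(L,B_\infty^n)$ for $L\subset B_\infty^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta=\dH(K,\Phi B_1^n)$. By Lemma~\ref{unit}, each $\pm e_i$ is within $4\delta$ of a vertex of $\Phi B_1^n$. If $\delta<1/6$, this matches the vertices bijectively. In any case $\dH(B_1^n,\Phi B_1^n)\le6\delta$.

(b) Let $\Psi=\Phi^\top$. By Lemma~\ref{unit},
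\[
\delta^2\ge\E\dist(\Phi\xi,B_\infty^n)^2=\sum_i\E(|\ip\xi{\Psi e_i}|-1)_+^2\gtrsim\sum_i\vartheta(\Psi e_i)^2.
\]
The columns with $\vartheta(\Psi e_i)<1/\sqrt2$ are nearest to distinct coordinate axes. Matching the other columns arbitrarily with the remaining axes, we may assume that $\|\Psi-I_n\|_{\rm HS}\lesssim\delta$. Split $\Psi=D+O$ into its diagonal and off-diagonal parts. Then $\|(I_n-D)y\|_1\lesssim\delta|y|$.

The hypothesis says that $\|\Psi y\|_1\le\|y\|_1+\delta|y|$ for all $y$. Fix $y$, and let $a$ and $b$ be the sign vectors of $y$ and $Oy$. Let $S$ contain each index independently with probability $1/3$, and let a subscript denote restriction to a set of coordinates. Taking expectations in $\ip{\Psi y_S}{a_S+b_{S^c}}\le\|y_S\|_1+\delta|y|$ gives
\[
\tfrac13\ip{Dy}a+\tfrac19\ip{Oy}a+\tfrac29\|Oy\|_1\le\tfrac13\|y\|_1+\delta|y|.
\]
Hence $\|Oy\|_1\le3\|(I_n-D)y\|_1+9\delta|y|\lesssim\delta|y|$, which proves the first claim. Comparing support functions, we get $\dH(\Phi B_\infty^n,B_\infty^n)\lesssim\delta$, and the second claim follows.
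\end{proof}

Our examples are variants of the truncated cubes of \cite{BFH25} in which only two vertices are cut. For $0<r\le n-\sqrt n$ let
\[
L_r=\{x\in B_\infty^n:|\ip x\one|\le n-r\},\qquad K_r=L_r^\circ=\conv\Big(B_1^n\cup\Big\{\pm\frac\one{n-r}\Big\}\Big).
\]
Since $B_1^n\subset K_r\subset B_2^n$, the body $K_r$ is in L\"owner position. By Lemma~\ref{rot},
\begin{equation}\label{far}
\dHO(L_r,B_\infty^n)\gtrsim\frac r{\sqrt n},\qquad\dHO(K_r,B_1^n)\gtrsim\frac{\sqrt n}{n-r}-\frac1{\sqrt n}\ge\frac r{n^{3/2}}.
\end{equation}

\begin{proof}[Optimality in Theorems~\ref{Lowner} and \ref{John}]
Fix $n$ and let $r\to0$. We have $\dHO(L_r,B_\infty^n)\le r/\sqrt n$. By Lemma~\ref{rot}(b), an optimal $\Phi$ can be chosen with $|\Phi\one-\one|=O(r)$. Then $\ip{\Phi\one}\one=n-O(r^2)$, so $\dist(\Phi\one,L_r)\ge r/\sqrt n-O(r^2)$. Hence $\dHO(L_r,B_\infty^n)\sim r/\sqrt n$.

For $r\le1$, the function $\|x\|_1-h_{L_r}(x)$ equals $r\min_i|x_i|$ on the orthants of $\pm\one$ and vanishes elsewhere. The two removed simplices have volume $r^n/n!$ each. Using \eqref{elldiff} we find
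\[
\eps_\ell(K_r)=\beta_n\frac r{\sqrt n},\qquad\Delta_W(K_r)\sim\alpha_n\Big(\frac r{\sqrt n}\Big)^n .
\]
This proves the claims of Theorem~\ref{John}. Together with \eqref{far}, it also proves those of Theorem~\ref{Lowner}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{moduli}]
Let $U=(|\ip\xi\one|-n+r)_+$. If $U>0$, split the coordinates where $\xi$ has its majority sign into $\lceil U\rceil$ groups, each of size at least $n/(4\lceil U\rceil)$. In each group take the index with the smallest $|G_i|$, and move $\xi_i$ towards zero by $U/\lceil U\rceil$. The resulting point lies in $L_r$. The minimum of $j$ independent copies of $|g|$ has mean at most $C/j$, so
\begin{equation}\label{U}
n^2\eps_\ell(K_r)\lesssim\E(U+U^2)\le2^{1-n}(r+r^2)S_{\lceil r/2\rceil}.
\end{equation}

Take $r=cs$ with $c$ small. We check that $C(r+r^2)S_{\lceil r/2\rceil}\le N$, so that $\eps_\ell(K_r)\le\eps$. For $r\le2$ this follows from $s\le N$. For $r>2$ we use $S_{j+1}\ge2S_j$, valid for $j\le n/3$. It gives $N\ge S_s\ge2^{s/4}S_{\lceil r/2\rceil}$, which suffices. By \eqref{far}, this proves \eqref{M2}, and also \eqref{M1} unless $m'\le cn$ with $c$ small.

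In that case take $n-r=C'\sqrt{nm'}\le n/2$ with a large absolute $C'$. Hoeffding's inequality gives $\PP(U>x)\le2\exp(-\frac{(n-r)^2+x^2}{2n})$ for $x\ge0$. So \eqref{U} yields $n\eps_\ell(K_r)\le e^{-m'}\le n\eps$. By \eqref{far}, $\dHO(K_r,B_1^n)\gtrsim1/\sqrt{m'}$, which completes \eqref{M1}.

Next take $r=cn\eps^{1/n}$. The set $B_\infty^n\setminus L_r$ has volume at most $2r^n/n!$, and $|x|\ge\sqrt n/2$ on it. By \eqref{elldiff}, $\eps_W(K_r)\le(Cr/n)^n\le\eps$. By \eqref{far}, this proves \eqref{M4}, and also \eqref{M3} unless $m\le cn$ with $c$ small.

In that case $m=\log(e/\eps)$. Define $t\asymp\sqrt{\log(en/m)}$ by $p(t)=4m/n$. Choose $r$ so that $b=\sqrt n/(n-r)$ equals $\min\{1,t/\sqrt{8m}\}$, and note that $b\ge2/\sqrt n$. With $g=\ip G\one/\sqrt n$,
\begin{align*}
\Delta_W(K_r)=\E(b|g|-\|G\|_\infty)_+&\le\PP(b|g|>\|G\|_\infty)^{1/2}\\
&\le\big(p(t/b)+(1-p(t))^n\big)^{1/2}\le\sqrt2\,e^{-2m}\le\kappa\eps .
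\end{align*}
Thus $\eps_W(K_r)\le\eps$, while $\dHO(K_r,B_1^n)\gtrsim b$ by \eqref{far}.
\end{proof}

\begin{proof}[Optimality in Theorem~\ref{iso}]
Take the vertices of a regular hexagon inscribed in the unit circle of the $(e_1,e_2)$-plane, together with $\pm e_3,\dots,\pm e_n$. This set is the support of an even isotropic measure; let $K$ be its convex hull. The $2n+2$ points have mutual distances at least $1$, so their Hausdorff distance from any set of $2n$ points is at least $1/2$.

The difference $\|x\|_1-\|x\|_K$ depends only on $x_1$ and $x_2$, so $\eps_\ell(K)\lesssim1/n$. By \v Sid\'ak's inequality \cite{Sid67}, the Gaussian measure of an intersection of $o$-symmetric slabs is at least the product of their measures. Hence $\gamma_n(tK^\circ)\ge(1-p(t))^{n+1}$, and
\[
\Delta_W(K)\le\int_0^\infty p(t)(1-p(t))^n\,dt\lesssim e^{-\sqrt n}+\frac1{n\sqrt{\log n}}.
\]
Here we split the integral where $p(t)=n^{-1/2}$, and used $p(t)\le|p'(t)|/t$ beyond that point. So $\eps_W(K)\lesssim1/(n\log n)$, and neither factor can be improved.

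Finally, the union of $\{\pm e_1,\dots,\pm e_n\}$ with a slightly rotated copy is also the support of an even isotropic measure. Since $\ell$ and $W$ are locally Lipschitz in the Hausdorff metric, these sets show that the linear rate is optimal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amm26} B. Ammari, Sharp quantitative stability of extremizable Brascamp--Lieb inequalities, arXiv:2611.39551.

\bibitem{Bal89} K. Ball, Volumes of sections of cubes and related problems, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{Bal91} K. Ball, Volume ratios and a reverse isoperimetric inequality, J. London Math. Soc. 44 (1991), 351--359.

\bibitem{Bal92} K. Ball, Ellipsoids of maximal volume in convex bodies, Geom. Dedicata 41 (1992), 241--250.

\bibitem{Bar98} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, Invent. Math. 134 (1998), 335--361.

\bibitem{Bar98b} F. Barthe, An extremal property of the mean width of the simplex, Math. Ann. 310 (1998), 685--693.

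\bibitem{Bon70} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, Ann. Inst. Fourier 20 (1970), 335--402.

\bibitem{BFH21} K. J. B\"or\"oczky, F. Fodor, D. Hug, Strengthened inequalities for the mean width and the $\ell$-norm, J. London Math. Soc. 104 (2021), 233--268.

\bibitem{BFH25} K. J. B\"or\"oczky, F. Fodor, D. Hug, Strengthened inequalities for the mean width and the $\ell$-norm of origin symmetric convex bodies, Math. Ann. 393 (2025), 271--316. Statement numbers refer to arXiv:2410.11460.

\bibitem{BoH17} K. J. B\"or\"oczky, D. Hug, Isotropic measures and stronger forms of the reverse isoperimetric inequality, Trans. Amer. Math. Soc. 369 (2017), 6987--7019.

\bibitem{BrL76} H. J. Brascamp, E. H. Lieb, Best constants in Young's inequality, its converse, and its generalization to more than three functions, Adv. Math. 20 (1976), 151--173.

\bibitem{Joh48} F. John, Extremum problems with inequalities as subsidiary conditions, in: Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

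\bibitem{MS90} S. J. Montgomery-Smith, The distribution of Rademacher sums, Proc. Amer. Math. Soc. 109 (1990), 517--522.

\bibitem{Paa26} C. Paatur, Linear stability and divisibility gaps for Gaussian maxima, arXiv:2610.14086.

\bibitem{ScS95} G. Schechtman, M. Schmuckenschl\"ager, A concentration inequality for harmonic measures on the sphere, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 255--273.

\bibitem{Sid67} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, J. Amer. Statist. Assoc. 62 (1967), 626--633.

\end{thebibliography}

\end{document}
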